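\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bull}{\;\;\rule{1.5ex}{1.5ex}}

\begin{document}

\title{A Direct Proof of the Distributional Expansion of Green Kernels\\
and of the Locality of Spectral Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
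\maketitle

\begin{abstract}
Estrada and Fulling proved that a power expansion at the origin of a
tempered distribution $g$ carries over, term by term, to the operator
$g(tH)$, for any positive self-adjoint $H$. Their proof rests on the
Ces\`aro theory of distributions and on the moment asymptotic expansion.
We show that neither is needed:
(1)~After averaging in $t$, the remainder of $g$ is a function bounded by
two powers of its argument, and the spectral theorem turns this bound into
the expansion of $g(tH)$, with an explicit error estimate.
(2)~The same bound without averaging gives the pointwise expansion, under a
weaker hypothesis at infinity.
(3)~The companion theorem, that the spectral density of an elliptic
operator is local in the Ces\`aro sense, follows from one resolvent
identity and the Cauchy--Pompeiu formula.
\end{abstract}

\section{Introduction}\label{sec1}

This article concerns the behavior as $t\downarrow0$ of the operators
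\begin{equation}
G(t)=g(tH)=\int_0^\infty g(t\lambda)\,dE_\lambda ,
\end{equation}
where $H$ is positive and self-adjoint with spectral resolution
$E_\lambda$. When $H$ is an elliptic operator, the heat, Schr\"odinger,
cylinder and Wightman kernels all arise in this way. Estrada and
Fulling~\cite{EF} developed a general theory of such expansions. We take up
its principal results through three questions.

\smallskip
(i) \emph{If $g(x)\sim\sum a_jx^{\alpha_j}$ at the origin, if only in the
sense of distributions, is $G(t)\sim\sum a_jH^{\alpha_j}t^{\alpha_j}$?}
The affirmative answer is the main theorem of~\cite{EF}, stated there as
Theorem~6.1 for Taylor expansions and as Theorem~7.1 in general. It
accounts for the difference between local and global expansions: for a
differential operator $H$, the coefficient $H^\alpha$ is local when
$\alpha\in\NN$ and generally not otherwise.

The original proof has several stages. Estrada's characterization of
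distributionally small generalized functions~\cite{E98} places
$dE_\lambda/d\lambda$ in the dual of a space of symbols. A second theorem
of~\cite{E98}, on dilations of tempered distributions, is used to show that
averages of $g$ extend to symbols. The moment asymptotic
expansion~\cite{EK} is then carried over to distributions $g$, and a
generalized form of it is invoked for nonintegral exponents.

These stages treat the spectral density as an arbitrary small distribution,
which can be paired only with smooth functions. On a fixed vector, however,
it is a positive measure, and only the \emph{size} of the remainder matters.
That size is governed by the inequality
\begin{equation}\label{idea}
|\langle r(\lambda t),\phi(t)\rangle|\le p(\phi)\,(\lambda^\beta+\lambda^\gamma),
\qquad \lambda>0,
\end{equation}
in which $r$ is the remainder of $g$, the exponent $\beta$ comes from the
origin and $\gamma\ge\beta$ comes from infinity. Substituting $\ep H$ for
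$\lambda$ proves the theorem, for all exponents at once.

For smooth functions $g$, the combination of Taylor's formula with the
spectral theorem is familiar; see Keller et al.~\cite[Prop.~1.1]{KL}. It is
also known that asymptotics at the origin pass from $\cD'$ to $\cS'$
\cite{P,PV}. We prove the form of this fact that we need, which is
(\ref{idea}), in a few lines.

\smallskip
(ii) \emph{Is the spectral density of an elliptic operator locally
determined at high frequency, pointwise in the space variables?}
Theorem~7.2 of~\cite{EF} asserts that it is, in the Ces\`aro sense. The
argument given there starts from the finiteness of
$((H_1^n-H_2^n)f|h)$ for distributions $f$ and $h$. But the criterion it
uses requires these moments to exist as Ces\`aro limits
\cite[Thm.~2.7]{EGV}, and for singular $f$ and $h$ this is the point at
issue. Our proof is longer than that paragraph because it supplies this
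step.

For differential operators, localization of Riesz means goes back to
H\"ormander, who combined estimates of resolvent kernels with a Tauberian
argument~\cite{Ho1} and later constructed a parametrix for the wave
group~\cite{Ho2}. We need none of these constructions. We use instead the
resolvent expansion of Agmon and Kannai~\cite{AK}, in the recursive form
given by Polterovich~\cite{Po}, and start the recursion from a cutoff
function. Its remainder is estimated by the Helffer--Sj\"ostrand
method~\cite{HS,D}, as in the commutator expansions of scattering
theory~\cite[App.~B]{GJ}.

\smallskip
(iii) \emph{When do the expansions in (i) hold for the kernels at given
points $x$ and $y$?} The estimate that settles (ii) answers this too, and
it is here that the heat and Schr\"odinger kernels behave differently.

\smallskip
Section~\ref{sec2} fixes the definitions. Section~\ref{sec3} contains the
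whole proof of the main theorem, and does not depend on what follows it.
Questions (ii) and (iii) are treated in Sections~\ref{sec4}
and~\ref{sec5}. No result of~\cite{EF,E98,EK} is used.

\section{Preliminaries}\label{sec2}

We write $\NN=\{0,1,2,\dots\}$ and $\jb\lambda=(1+\lambda^2)^{1/2}$. The
spaces $\cD$, $\cS$, $\cE$ and their duals are those of Schwartz, and
$\cD_K$ consists of the test functions supported in $K$. We fix
$\tau\in\cD_{[-2,2]}$ with $\tau=1$ on $[-1,1]$. A smooth function $\psi$
on $\RR$ belongs to the symbol space $\cK$ if, for some $q$, we have
$\psi^{(k)}(x)=O(|x|^{q-k})$ at infinity for all $k$.

For $r\in\cS'(\RR)$ and $\phi\in\cS(\RR)$ put
\begin{equation}
r_\phi(\lambda)=\langle r(\lambda t),\phi(t)\rangle
=\lambda^{-1}\langle r(x),\phi(x/\lambda)\rangle,\qquad\lambda>0 .
\end{equation}
This is a smooth function of $\lambda$. If $\alpha$ is not a negative
integer, the distribution $x_+^\alpha$ is defined and homogeneous, so that
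\begin{equation}\label{hom}
(x_+^\alpha)_\phi(\lambda)=\lambda^\alpha\langle t_+^\alpha,\phi\rangle .
\end{equation}

Let $\alpha_1,\alpha_2,\dots$ be distinct complex numbers with
$\re\alpha_j\nearrow\infty$. To an expansion
\begin{equation}\label{exp}
g(x)\sim\sum_{j=1}^\infty a_jx^{\alpha_j}\quad\text{as }x\to0^+
\end{equation}
and a real number $\beta$ we attach the remainder
\begin{equation}\label{rem}
r=g-\sum_{\re\alpha_j<\beta}a_j\,x_+^{\alpha_j}.
\end{equation}
The expansion holds in the \emph{ordinary} sense if $r(x)=O(x^\beta)$ as
$x\to0^+$ for every $\beta$. It holds \emph{distributionally} if no
$\alpha_j$ is a negative integer and $r_\phi(\ep)=O(\ep^\beta)$ as
$\ep\to0^+$ for every $\beta$ and every $\phi\in\cD$. This is the notion
in \cite[(7.14)]{EF}. When the exponents are $0,1,2,\dots$, it expresses
the existence of the distributional values $g^{(n)}(0^+)$, the coefficient
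of $x^n$ being $g^{(n)}(0^+)/n!$ \cite[(5.25)]{EF}. The space
$\cK\{x^{\alpha_j}\}$ of~\cite{EF} consists of smooth functions on
$(0,\infty)$ that behave like symbols at infinity and have an ordinary
expansion (\ref{exp}).

Let $H\ge0$ be self-adjoint in a Hilbert space $\cH$, and let
$\cX_\infty=\cX_\infty(H)$ be the common domain of its powers. From the
spectral theorem we use the formula
\begin{equation}\label{spec}
\|\psi(H)u\|^2=\int|\psi(\lambda)|^2\,d(E_\lambda u|u).
\end{equation}
Two conventions concern the point $\lambda=0$.

First, in case $0$ is an eigenvalue, we put $0^0=1$ and $0^\alpha=0$ for
$\alpha\ne0$, and we define $g(0)$ and $g_\phi(0)$ as the constant terms of
the expansions of $g$ and $g_\phi$. These are the limits from the right
whenever the limits exist. Remainders with $\beta>0$ then vanish at
$\lambda=0$.

Second, let $\cY$ be the space of vectors $u$ for which the seminorms
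$\|H^su\|$, $s\ge\min(0,\re\alpha_1)$, are all finite. Then
$\cY=\cX_\infty$, unless $\re\alpha_1<0$ and the spectrum accumulates at
$0$. In that case the coefficient $H^{\alpha_1}$ is itself not defined on
all of $\cX_\infty$, so the restriction to $\cY$ is implicit in the
statement of the expansion.

Finally, for $\beta$ not a negative integer, the Ces\`aro relation
$e(\lambda)=O(\lambda^\beta)$ $(C)$ means that some primitive of $e$, of
some order $N$, equals a polynomial of degree less than $N$ plus
$O(\lambda^{\beta+N})$ as $\lambda\to\infty$. We write
$e(\lambda)=o(\lambda^{-\infty})$ $(C)$ if this holds for all such $\beta$.
For $\cE$-valued distributions the condition is imposed in each seminorm,
and $N$ may depend on the seminorm.

\section{Expansion of Green kernels I: The operator expansion}\label{sec3}

The hypotheses on $g$ at the origin and at infinity can be combined into a
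single bound on the half-line.

\smallskip
\noindent{\bf Lemma 3.1.}
{\em Let $r\in\cS'(\RR)$ satisfy $r_\phi(\ep)=O(\ep^\beta)$ as
$\ep\to0^+$ for each $\phi\in\cD$. Then there are a number
$\gamma\ge\beta$ and a continuous seminorm $p$ on $\cS$ such that
\begin{equation}\label{two}
|r_\phi(\lambda)|\le p(\phi)\,(\lambda^\beta+\lambda^\gamma),
\qquad\lambda>0,\quad\phi\in\cS .
\end{equation}}

\noindent{\em Proof:\/}
Since $r$ is tempered,
$|\langle r,\psi\rangle|\le C\max_{k\le n}\sup\jb x^n|\psi^{(k)}(x)|$ for
some $n$. Hence $r_\phi(\lambda)=O(\lambda^n)$ as $\lambda\to\infty$. With
$\gamma=\max(n,\beta)$, the quotient
$r_\phi(\lambda)/(\lambda^\beta+\lambda^\gamma)$ is therefore bounded on
$(0,\infty)$ for each $\phi\in\cD$. The Banach--Steinhaus theorem on
$\cD_{[-2,2]}$ gives $C$ and $k$ with
\begin{equation}\label{BS}
|r_\phi(\lambda)|\le C\|\phi\|_{C^k}(\lambda^\beta+\lambda^\gamma),
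\qquad\lambda>0,\quad\phi\in\cD_{[-2,2]} .
\end{equation}
For $\phi\in\cS$ put $\phi_0=\tau\phi$ and
$\phi_\nu(t)=(\tau(t)-\tau(2t))\phi(2^\nu t)$ for $\nu\ge1$. Then
$\phi(t)=\sum_{\nu\ge0}\phi_\nu(2^{-\nu}t)$ in $\cS$, so that
$r_\phi(\lambda)=\sum_\nu2^\nu r_{\phi_\nu}(2^\nu\lambda)$. By (\ref{BS}),
inequality (\ref{two}) holds with
\[
p(\phi)=C\sum_{\nu\ge0}2^{\nu(\gamma+1)}\|\phi_\nu\|_{C^k}.
\]
This is a continuous seminorm on $\cS$, because for $\nu\ge1$ the function
$\phi_\nu$ involves $\phi$ only on $2^{\nu-1}\le|t|\le2^{\nu+1}$. $\bull$

\smallskip
We can now prove the main theorem.

\smallskip
\noindent{\bf Theorem 3.1.}
{\em Let $H$ be a positive self-adjoint operator in $\cH$.

{\rm(a)} Let $g\in\cS'$, with $\supp g\subseteq[0,\infty)$, have the
distributional expansion {\rm(\ref{exp})}. Then
$\langle G,\phi\rangle=g_\phi(H)$ defines an element $G(t)=g(tH)$ of
$\cS'(\RR,L(\cY,\cH))$ supported in $[0,\infty)$, and
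\begin{equation}\label{main}
G(t)\sim\sum_{j=1}^\infty a_jH^{\alpha_j}t^{\alpha_j}\quad\text{as }t\to0^+
\end{equation}
distributionally. More precisely, for each $\beta>0$ there are
$\gamma\ge\beta$ and a continuous seminorm $p$ on $\cS$ such that, for
$0<\ep\le1$, $\phi\in\cS$ and $u\in\cY$,
\begin{equation}\label{err}
\Bigl\|\Bigl\langle G(\ep t)-\sum_{\re\alpha_j<\beta}
a_j\ep^{\alpha_j}H^{\alpha_j}t_+^{\alpha_j},\,\phi(t)\Bigr\rangle u\Bigr\|
\le\ep^\beta p(\phi)\bigl(\|H^\beta u\|+\|H^\gamma u\|\bigr).
\end{equation}

{\rm(b)} Let $g$ be a Borel function on $(0,\infty)$, polynomially bounded
on each interval $[\delta,\infty)$, $\delta>0$, with the ordinary expansion
{\rm(\ref{exp})}. Then {\rm(\ref{main})} holds pointwise in $t$, in
$L(\cY,\cH)$. In particular this is so when $g\in\cK\{x^{\alpha_j}\}$.}

\smallskip
\noindent{\em Proof:\/}
(a) Let $r$ be the remainder (\ref{rem}). By (\ref{hom}),
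\begin{equation}\label{split}
g_\phi(\ep H)u=\sum_{\re\alpha_j<\beta}a_j\ep^{\alpha_j}
\langle t_+^{\alpha_j},\phi\rangle H^{\alpha_j}u+r_\phi(\ep H)u .
\end{equation}
For $\ep\le1$, Lemma~3.1 gives
$|r_\phi(\ep\lambda)|\le\ep^\beta p(\phi)(\lambda^\beta+\lambda^\gamma)$,
and then (\ref{spec}) gives
\begin{equation}\label{key}
\|r_\phi(\ep H)u\|\le\ep^\beta p(\phi)\bigl(\|H^\beta u\|+\|H^\gamma u\|\bigr).
\end{equation}
With $\ep=1$, these two formulas show that $g_\phi(H)u$ is defined and
jointly continuous in $(\phi,u)\in\cS\times\cY$. If
$\supp\phi\subset(-\infty,0)$ then $g_\phi=0$, which proves the assertion
about the support. Lastly,
$\langle G(\ep t),\phi(t)\rangle=g_{\ep^{-1}\phi(\cdot/\ep)}(H)=g_\phi(\ep H)$,
so (\ref{split}) and (\ref{key}) are the estimate (\ref{err}).

(b) Here the hypotheses say directly that
$|r(x)|\le C(x^\beta+x^\gamma)$ for $x>0$, with some $\gamma\ge\beta$.
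Hence $\|r(tH)u\|\le Ct^\beta(\|H^\beta u\|+\|H^\gamma u\|)$ for
$0<t\le1$. $\bull$

\smallskip
This proves Theorem~7.1 of~\cite{EF}. When $g$ satisfies both sets of
hypotheses, the two definitions of $G$ agree on $t>0$, by Fubini's theorem.

Theorem~6.1 of~\cite{EF} is the case of the exponents $0,1,2,\dots$, for
which $\cY=\cX_\infty$. It includes the formula
\begin{equation}\label{der}
G^{(n)}(0^+)=g^{(n)}(0^+)H^n .
\end{equation}
In the distributional sense this follows from (\ref{err}) with $\beta=n+1$,
on replacing $\phi\in\cD(0,\infty)$ by $(-1)^n\phi^{(n)}$ and dividing by
$\ep^n$. If $g$ extends to an element of $\cK$, then for bounded $t$ and
$h$ and some $q$,
\[
|g^{(n)}((t+h)\lambda)-g^{(n)}(t\lambda)-h\lambda g^{(n+1)}(t\lambda)|
\le Ch^2\jb\lambda^{q}.
\]
By (\ref{spec}), $G$ is then smooth for $t>0$, with
$G^{(n)}(t)=g^{(n)}(tH)H^n$. Part (b), applied to $g^{(n)}$, gives
(\ref{der}) as an ordinary limit.

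Notice also that (\ref{key}) holds for every tempered $r$ that is
$O(\ep^\beta)$ at the origin. Logarithmic terms, and finite parts at
negative integer exponents, can therefore be subtracted from $g$ in the
same way as powers.

\smallskip
\noindent{\bf Example.}
Part (b) with $g(x)=e^{-x}$, $e^{-ix}$ and $e^{-\sqrt x}$ (the last with
$t^2$ in place of $t$) gives
\[
e^{-tH}\sim\sum_n\frac{(-t)^nH^n}{n!},\qquad
e^{-itH}\sim\sum_n\frac{(-it)^nH^n}{n!},\qquad
e^{-t\sqrt H}\sim\sum_n\frac{(-t)^nH^{n/2}}{n!}.
\]
On $\cX_\infty$ all three are pointwise in $t$, although $e^{-ix}$ is not a
symbol. Averaging in $t$ becomes necessary for the Schr\"odinger operator
only when its kernel is evaluated at points. $\bull$

\section{The locality of spectral densities}\label{sec4}

Let $H_1$ and $H_2$ be self-adjoint in $L^2(\cM_1)$ and $L^2(\cM_2)$, where
the $d$-dimensional manifolds $\cM_j$ have an open set $U$ in common and
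carry smooth positive densities that agree on $U$. In~\cite{EF},
$\cM_1=\cM_2$. In a boundary-value problem, $\cM_j$ denotes the interior.
The operators act on scalar functions and need not be semibounded.

We use the elementary calculus of pseudodifferential operators of type
$(1,0)$ \cite[Ch.~I]{Sh}. Namely, orders add under composition; a
commutator of scalar operators loses one order; kernels are smooth off the
diagonal; an operator of order $m$ lowers local Sobolev regularity by $m$;
and a properly supported elliptic operator has a properly supported inverse
modulo smoothing operators.

Fix $m>0$. For $s\in\ZZ$, let $|u|_s$ be the Sobolev norm of order $sm$ on
$\cD_K$, where $K\subset U$ is compact, and let
$\|v\|_{j,s}=\|\jb{H_j}^sv\|$. Constants may depend on $K$ and on all
indices. The assumption that $H_1$ and $H_2$ are elliptic and differ by a
smoothing operator in $U$ takes the following form.

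\smallskip
\noindent{\bf Assumption A.}
{\em There is a properly supported, formally self-adjoint, elliptic
pseudodifferential operator $P$ of order $m$ on $U$ such that, for $j=1,2$,
the domain of $H_j$ contains $\cD(U)$, the operator $S_j=H_j-P$ maps
$\cD(U)$ into $\cX_\infty(H_j)$, and $\|S_ju\|_{j,n}\le C|u|_{-n}$ for
$u\in\cD_K$, for every $n\in\NN$ and every compact $K\subset U$.}

\smallskip
This holds, with $S_j=0$, for arbitrary self-adjoint realizations of
differential operators that coincide and are elliptic on $U$. It also holds
for self-adjoint extensions of properly supported pseudodifferential
operators, elliptic of order $m$ on $U$, whose difference is smoothing in
$U$; this includes all such operators on a closed manifold. Indeed, obtain
$P$ by multiplying the kernel of $H_1$ by a real, symmetric, properly
supported cutoff on $U\times U$ equal to $1$ near the diagonal. Then $S_j$
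has a smooth kernel, and maps $\cD_K$, with any Sobolev norm, continuously
into $\cD(\cM_j)\subset\cX_\infty(H_j)$.

Theorem~7.2 of~\cite{EF} leaves these hypotheses tacit. The examples at the
end of this section show that neither ellipticity nor some condition on
$S_j$ can be omitted. Assumption~A is in force from now on.

\smallskip
\noindent{\bf Lemma 4.1.}
{\em We have $\cD(U)\subset\cX_\infty(H_j)$ and, for $s\in\ZZ$ and
$\eta\in\cD(U)$,
\[
\|u\|_{j,s}\le C|u|_s\quad(u\in\cD_K),\qquad
|\eta v|_s\le C\|v\|_{j,s}\quad(v\in\cX_\infty(H_j)).
\]}

\noindent{\em Proof:\/}
By induction, $H_j^nu=P^nu+S_{j,n}u$, where
$S_{j,n}=\sum_{i<n}H_j^{n-1-i}S_jP^i$ obeys the same bounds as $S_j$. This
gives the inclusion, and the first inequality for $s\ge0$. For $s=-n$, let
$Q$ be a parametrix of $P^n$, so that $P^nQ=I-S$ with $S$ properly
supported and smoothing. Then $u=H_j^nQu-S_{j,n}Qu+Su$, and the $L^2$ norms
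of $Qu$, $S_{j,n}Qu$ and $Su$ are at most $C|u|_{-n}$. The second
inequality is the dual of the first; in particular it shows that $\eta v$
is smooth. $\bull$

\smallskip
Fix a compact set $K\subset U$ and a real function $\chi\in\cD(U)$ equal to
$1$ near $K$. Define operators from $\cX_\infty(H_2)$ to $\cX_\infty(H_1)$
by
\begin{equation}\label{Ak}
A_0=\chi,\qquad A_{k+1}=H_1A_k-A_kH_2 .
\end{equation}
The next lemma says that each step costs less than a full power of $H$, and
that the $A_k$ with $k\ge1$ are smoothing on $K$.

\smallskip
\noindent{\bf Lemma 4.2.}
{\em Let $s,s'\in\ZZ$ and $v\in\cX_\infty(H_2)$.

{\rm(a)} If $s-s'\ge k-k/m$, then $\|A_kv\|_{1,s'}\le C\|v\|_{2,s}$.

{\rm(b)} If $k\ge1$, then $|(A_kv|h)|\le C\|v\|_{2,s}|h|_{s'}$ for
$h\in\cD_K$.}

\smallskip
\noindent{\em Proof:\/}
Call an operator $T$ negligible if $\|Tv\|_{1,s'}\le C\|v\|_{2,s}$ for all
$s$ and $s'$. If $T$ is negligible, so are $H_1T$ and $TH_2$. Let
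$B_0=\chi$ and $B_{k+1}=[P,B_k]$. Then $B_k$ has order $k(m-1)$ and a
compactly supported kernel in $U\times U$. By Assumption~A and Lemma~4.1,
the operators
\[
H_1B_k-PB_k=S_1B_k,\qquad B_kH_2-B_kP=(S_2B_k^*)^*
\]
are negligible. By induction, so is $A_k-B_k$. Since $B_k$ satisfies (a) by
Lemma~4.1, so does $A_k$.

For (b), take a real $\eta\in\cD(U)$ with $\eta=1$ on $K$ and $\chi=1$ near
$\supp\eta$. Each $\eta P^i(1-\chi)$ is smoothing, so modulo smoothing
operators
\[
\eta B_k=\eta\sum_{i=0}^k(-1)^i\binom ki P^{k-i}\chi P^i
\equiv\eta P^k\sum_{i=0}^k(-1)^i\binom ki=0 .
\]
Thus $\eta B_k$ is negligible. As $(B_kv|h)=(\eta B_kv|h)$, Lemma~4.1
gives (b). $\bull$

\smallskip
For $\psi\in C^n(\RR)$ put
\[
\|\psi\|_{q,n}=\max_{k\le n}\,\sup_\lambda\,\jb\lambda^{k-q}|\psi^{(k)}(\lambda)|,
\]
and let $\Delta(\psi)$ be the kernel on $U\times U$ of
$\psi(H_1)-\psi(H_2)$. The restriction of $\Delta$ to $\cD(\RR)$ is the
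difference $e_1(x,y;\lambda)-e_2(x,y;\lambda)$ of the spectral densities.

\smallskip
\noindent{\bf Theorem 4.1.}
{\em For every compact $K\subset U$ and all $l,q\in\NN$ there are $n\ge q$
and $C$ such that, for $\psi\in C^n(\RR)$ with $\|\psi\|_{q,n}<\infty$, the
kernel $\Delta(\psi)$ is of class $C^l$ near $K\times K$ and
\begin{equation}\label{loc}
\|\Delta(\psi)\|_{C^l(K\times K)}\le C\|\psi\|_{q,n}.
\end{equation}}

\noindent{\em Proof:\/}
Choose $a\in\NN$ with $am>l+d/2$. Then $x\mapsto\delta_x$ is a $C^l$ map
into the Sobolev space of order $-am$. After enlarging $K$, it is therefore
enough to prove
\begin{equation}\label{form}
|(\psi(H_1)f|h)-(\psi(H_2)f|h)|\le C\|\psi\|_{q,n}|f|_{-a}|h|_{-a},
\qquad f,h\in\cD_K .
\end{equation}
We may assume that $\psi$ has compact support: replace it by
$\psi(\lambda)\tau(\ep\lambda)$, whose norm is at most $C\|\psi\|_{q,n}$,
and let $\ep\to0$, using $f\in\cX_\infty(H_j)$. We also normalize
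$\|\psi\|_{q,n}$, $|f|_{-a}$ and $|h|_{-a}$ to be $1$.

Choose an integer $N\ge q+1$ with $N\ge m(2a+q+1)$, and put $n=N+2$. For
$z=\xi+i\zeta$ let
\[
\tilde\psi(z)=\tau(\zeta/\jb\xi)\sum_{k=0}^{N+1}\psi^{(k)}(\xi)\frac{(i\zeta)^k}{k!}.
\]
This is a compactly supported $C^1$ extension of $\psi$, vanishing for
$|\zeta|>2\jb\xi$. Under $\bar\partial$ the sum telescopes to
$\frac12\psi^{(N+2)}(\xi)(i\zeta)^{N+1}/(N+1)!$. The derivatives of the
cutoff are $O(\jb\xi^{-1})$ and vanish unless
$\jb\xi\le|\zeta|\le2\jb\xi$. Hence
\begin{equation}\label{dbar}
|\bar\partial\tilde\psi(z)|\le C\jb\xi^{q-N-2}|\zeta|^{N+1}.
\end{equation}
The Cauchy--Pompeiu formula and its derivatives, which are justified by
(\ref{dbar}), read
\begin{equation}\label{CP}
\frac{\psi^{(k)}(\lambda)}{k!}=\frac{(-1)^k}{\pi}\iint
\frac{\bar\partial\tilde\psi(z)}{(\lambda-z)^{k+1}}\,d\xi\,d\zeta,
\qquad\lambda\in\RR,\quad0\le k\le N .
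\end{equation}
By the spectral theorem we may substitute $H_j$ for $\lambda$ here.

Write $R_j=(H_j-z)^{-1}$. Definition (\ref{Ak}) gives
$R_1A_k=A_kR_2-R_1A_{k+1}R_2$. Iterating, and using $\chi f=f$, we get
\[
R_1f=\sum_{k=0}^{N-1}(-1)^kA_kR_2^{k+1}f+(-1)^NR_1A_NR_2^Nf .
\]
Pair this with $h$ and integrate against $\bar\partial\tilde\psi/\pi$. Since
$\chi h=h$, formula (\ref{CP}) yields
\begin{equation}\label{id}
\begin{split}
(\psi(H_1)f|h)-(\psi(H_2)f|h)
={}&\sum_{k=1}^{N-1}\frac{(A_k\psi^{(k)}(H_2)f|h)}{k!}\\
&+\frac{(-1)^N}{\pi}\iint\bar\partial\tilde\psi\,(R_1A_NR_2^Nf|h)\,d\xi\,d\zeta .
\end{split}
\end{equation}
The terms of the sum are bounded by Lemma~4.2(b), because
$\|\psi^{(k)}(H_2)f\|_{2,-a-q}\le\|f\|_{2,-a}\le C$.

In the integral apply Lemma~4.2(a) with $s'=a$ and $s=N-a-q-1$, as the
choice of $N$ permits. For $|\zeta|\le2\jb\xi$ we have
$\jb\lambda\le\jb\xi+|\lambda-z|\le3\jb\xi|\lambda-z|/|\zeta|$. Therefore,
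with Lemma~4.1,
\[
|(R_1A_NR_2^Nf|h)|\le\frac{C}{|\zeta|}\,\|R_2^Nf\|_{2,s}
\le\frac{C}{|\zeta|}\,\sup_\lambda\frac{\jb\lambda^{N-q-1}}{|\lambda-z|^N}
\le C\,\frac{\jb\xi^{N-q-1}}{|\zeta|^{N+1}} .
\]
By (\ref{dbar}) the integrand in (\ref{id}) is at most $C\jb\xi^{-3}$, which
is integrable over the region $|\zeta|\le2\jb\xi$. This proves
(\ref{form}). $\bull$

\smallskip
The proof also covers a single operator off the diagonal. Take
$H_1=H_2=H$, a compact set $K'\subset U$ disjoint from $K$, and $\chi=0$
near $K'$. For $h\in\cD_{K'}$ the term $k=0$ drops out, and Lemma~4.2(b)
still holds, since $\eta P^i\chi$ is smoothing when $\chi=0$ near
$\supp\eta$. So (\ref{loc}), and with it everything below, applies to the
kernel of $\psi(H)$ on $K'\times K$.

To obtain asymptotics from (\ref{loc}) we rescale a Taylor remainder, as in
the classical proof of the moment expansion~\cite{EK}.

\smallskip
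\noindent{\bf Lemma 4.3.}
{\em Let $n\ge q$, and let $\rho\in C^n(\RR)$ satisfy $\rho^{(k)}(0)=0$ for
$k<q$. Then $\|\rho(\ep\,\cdot)\|_{q,n}\le\ep^q\|\rho\|_{q,n}$ for
$0<\ep\le1$.}

\smallskip
\noindent{\em Proof:\/}
For $k\le q$, Taylor's formula gives
$|\rho^{(k)}(\ep\lambda)|\le\|\rho\|_{q,n}|\ep\lambda|^{q-k}$. For $k>q$,
use $\jb{\ep\lambda}\ge\ep\jb\lambda$. In both cases
$\ep^k|\rho^{(k)}(\ep\lambda)|\le\ep^q\|\rho\|_{q,n}\jb\lambda^{q-k}$.
$\bull$

\smallskip
\noindent{\bf Theorem 4.2.}
{\em Under Assumption A,
\begin{equation}\label{ces}
e_1(x,y;\lambda)=e_2(x,y;\lambda)+o(\lambda^{-\infty})\quad(C)
\quad\text{as }\lambda\to\infty
\end{equation}
in the topology of $\cE(U\times U)$, and in particular at each point of
$U\times U$.}

\smallskip
\noindent{\em Proof:\/}
Fix $K$, $l$ and $q$, take $n$ from Theorem~4.1, and put $L=n+1$. Let
$\theta$ be smooth, equal to $0$ for $\lambda\le\frac12$ and to $1$ for
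$\lambda\ge1$. By (\ref{loc}),
\[
F(\Lambda)=\Delta\bigl(\theta(\lambda)(\Lambda-\lambda)_+^L\bigr)/L!
\]
is a continuous function with values in $C^l(K\times K)$. It is a primitive
of order $L+1$ of $\theta\,(e_1-e_2)$, which agrees with $e_1-e_2$ on
$(1,\infty)$.

Choose a compactly supported $C^n$ function equal to $(1-\sigma)_+^L$ for
$\sigma\ge0$, and write it as $\sum_{k<q}c_k\sigma^k+\rho(\sigma)$, where
$\rho$ is its Taylor remainder at $0$. Then $\|\rho\|_{q,n}<\infty$, and
for $\Lambda\ge1$,
\[
L!\,F(\Lambda)=\sum_{k<q}c_k\Lambda^{L-k}\Delta(\theta\lambda^k)
+\Lambda^L\Delta\bigl(\theta(\lambda)\rho(\lambda/\Lambda)\bigr).
\]
Multiplication by $\theta$ is bounded for $\|\cdot\|_{q,n}$, so the last
term is $O(\Lambda^{L-q})$ by (\ref{loc}) and Lemma~4.3. The sum is a
polynomial in $\Lambda$ of degree at most $L$. Thus
$e_1-e_2=O(\lambda^\beta)$ $(C)$ in $C^l(K\times K)$ for every nonintegral
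$\beta>-q-1$, and $q$ is arbitrary. $\bull$

\smallskip
Replacing $H_j$ by $-H_j$ gives the same result as $\lambda\to-\infty$. If
the $H_j$ are positive, it also holds for the spectral densities of the
$H_j^{1/2}$, as stated in \cite[(7.17)]{EF}. Indeed, the proof used only
(\ref{loc}), and by the chain rule the functional
$\psi\mapsto\Delta((\theta\psi)(\lambda_+^{1/2}))$ satisfies (\ref{loc})
too.

\smallskip
\noindent{\bf Example.}
Let $H_1$ and $H_2$ be the nonelliptic operator $-\partial^2/\partial x_1^2$
on $(0,\pi)\times\RR$, with Dirichlet and Neumann conditions respectively.
Then $e_1-e_2$ contains the factor $\delta(x_2-y_2)$, and (\ref{ces})
fails. $\bull$

\smallskip
\noindent{\bf Example.}
Let $H_1=-d^2/dx^2$ on $\RR$ and $U=(0,1)$. Take $w\in\cD(U)$ of norm $1$,
and a smooth $b\in L^2$ that vanishes on $U$ and is not in the domain of
$H_1$. Put $H_2=H_1+(\cdot|w)b+(\cdot|b)w$. The kernel of $H_2-H_1$ is
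smooth and vanishes on $U\times U$. However, $H_2w=H_1w+b$ is not in the
domain of $H_2$, so the spectral measure of $w$ for $H_2$ has infinite
fourth moment, while that for $H_1$ has all moments finite. A positive
measure that is $o(\lambda^{-\infty})$ $(C)$ gives $[\Lambda,2\Lambda]$ a
rapidly decreasing mass, as one sees by testing it against the dilates of a
nonnegative bump function. Hence (\ref{ces}) fails. $\bull$

\section{Expansion of Green kernels II: Expansions at given points}\label{sec5}

We finally combine the two estimates to obtain the kernel form of the local
expansions, \cite[(6.10)--(6.11)]{EF}.

\smallskip
\noindent{\bf Theorem 5.1.}
{\em Let $H_1,H_2\ge0$ satisfy Assumption A. Let $g\in\cS'$, with
$\supp g\subseteq[0,\infty)$, have a distributional expansion
$g(x)\sim\sum_{k\ge0}c_kx^k$ at $0^+$, and put $G_j(t)=g(tH_j)$. Then, in
$\cE(U\times U)$ and distributionally in $t$,
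\begin{equation}\label{ker}
G_1(t,x,y)-G_2(t,x,y)\sim\sum_{k=0}^\infty c_kt^k\,(H_1^k-H_2^k)(x,y)
\quad\text{as }t\to0^+ .
\end{equation}
If $g$ extends from $(0,\infty)$ to an element of $\cK$, the expansion is
pointwise in $t$.}

\smallskip
\noindent{\em Proof:\/}
Let $\psi\in C^\infty[0,\infty)$ satisfy
$\psi^{(k)}(\lambda)=O(\lambda^{\gamma-k})$ at infinity for all $k$. Given
$K$, $l$ and $q\ge\gamma$, take $n$ from Theorem~4.1. Extend $\psi$ to a
$C^n$ function vanishing for $\lambda\le-1$; this does not affect
$\psi(\ep H_j)$. Applying (\ref{loc}) and Lemma~4.3 to its Taylor remainder,
we find
\[
\Delta(\psi(\ep\,\cdot))=\sum_{k<q}\frac{\psi^{(k)}(0)}{k!}\,\ep^k\Delta(\lambda^k)
+O(\ep^q)\quad\text{in }C^l(K\times K).
\]
The choice $\psi=g$ gives the pointwise assertion.

For the distributional one take $\psi=g_\phi$ with $\phi\in\cS$. For any
tempered $r$,
\[
\lambda^kr_\phi^{(k)}(\lambda)=r_{\phi^{[k]}}(\lambda),\qquad
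\phi^{[k]}=(-1)^k(t^k\phi)^{(k)} .
\]
Lemma~3.1 with $\beta=0$ and $r=g$ now gives the required bounds at
infinity. With $\beta=k+1$ and $r$ as in (\ref{rem}), it shows that
$g_\phi^{(k)}(\lambda)\to k!\,c_k\langle t_+^k,\phi\rangle$ as
$\lambda\to0^+$. So $g_\phi$ is smooth on $[0,\infty)$, with the Taylor
coefficients needed for (\ref{ker}). $\bull$

\smallskip
For differential operators that coincide on $U$, every coefficient in
(\ref{ker}) vanishes, and $G_1-G_2=o(t^\infty)$. Likewise, by the
off-diagonal form of Theorem~4.1, a single such kernel is $o(t^\infty)$ for
$x\ne y$. For the heat kernel these statements are pointwise in $t$, since
$e^{-x}$ on $(0,\infty)$ extends to a symbol. For the Schr\"odinger kernel
they hold after averaging in $t$, which replaces $e^{-ix}$ by the symbol
$g_\phi$.

\end{document}
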